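\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,bm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\h}{\bm{h}}
\newcommand{\w}{\bm{w}}
\newcommand{\vv}{\bm{v}}
\newcommand{\uu}{\bm{u}}
\newcommand{\g}{\bm{g}}
\newcommand{\J}{\bm{J}}
\newcommand{\B}{\bm{B}}
\newcommand{\HH}{\bm{H}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\Pj}{\bm{\Pi}}
\newcommand{\Gam}{\bm{\Gamma}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}

\title{Cooperative MISO Beamforming with\\ One Interference Price per User}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a multi-cell downlink modeled as a $K$-user multiple-input single-output interference channel (MISO-IC), with interference treated as noise. Zhang and Cui showed that $K(K-1)$ interference-temperature levels suffice to reach any Pareto-optimal rate-tuple in a decentralized manner, and later work lowered the number of parameters to $2K-2$. In both descriptions, a parameter value need not give a point of the Pareto boundary. We give a decentralized description with $K-1$ parameters, the relative prices of interference at the receivers. For arbitrary channels and antenna numbers, every parameter value gives a Pareto-optimal rate-tuple, and every such tuple is obtained. For generic channels with at least $K$ antennas per transmitter, the correspondence is a homeomorphism. Each transmitter needs only its outgoing channels and the interference power measured at its own receiver, and for finite prices the resulting iteration converges geometrically. The measurement cannot be dropped: without it, the least number of parameters is exactly $2K-2$ for $K\ge3$ and at least $K$ antennas per transmitter. Finally, we answer a question of Zhang and Cui. Their pairwise optimality conditions are not sufficient for any $K\ge3$, and become sufficient once one condition is added for each triple of users.
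\end{abstract}

\begin{IEEEkeywords}
Beamforming, decentralized algorithm, interference channel, interference pricing, Pareto boundary, rate region.
\end{IEEEkeywords}

\section{Introduction}

When neighboring cells share a frequency band, each base station (BS) must balance the signal delivered to its own mobile station (MS) against the interference leaked to the others. With multi-antenna BSs and one active single-antenna MS per cell, the system is a MISO-IC. Its efficient operating points form the Pareto boundary of a rate region that is in general non-convex. For $K$ users this boundary has dimension at most $K-1$. One would like to select a point on it by announcing $K-1$ numbers, and to let the BSs reach that point using local information.

Jorswieck, Larsson and Danev \cite{JLD} described the efficient beamformers with $K(K-1)$ complex parameters. Zhang and Cui \cite{ZC} used $K(K-1)$ real interference-temperature (IT) levels, given which each BS solves a convex problem of its own. Descriptions with the same number of real parameters appear in \cite{SCP,MJ11}. Bj\"ornson, Bengtsson and Ottersten \cite{BBO} reduced the number to $K+L-2$ under $L$ linear power constraints, which is $2K-2$ for the MISO-IC. All these results give necessary conditions only. For two users, a necessary and sufficient description with one parameter is known \cite{MJ12,LKL}.

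For general $K$, the rate-profile method \cite{ZC,BBO} has $K-1$ parameters. However, it requires a bisection over network-wide feasibility problems, and its output may be only weakly Pareto optimal. In the distributed versions of \cite{QZLC}, vectors containing all the beamformers are exchanged in every round. More recently, Petrov, Lasaulce and Debbah \cite{PLD} proposed to keep $K-1$ user weights and to eliminate the power multipliers by solving full-power equations. Their setting is a single transmitter with per-antenna constraints, and they report the convergence of their iteration empirically. For scalar power control, the load-spillage method of Hande, Rangan, Chiang and Wu \cite{HRCW} describes the efficient points by one weight per link. It is the closest precursor of the approach taken here.

In this paper, each MS posts a fixed price for the interference that it receives. Each BS weighs these charges against the logarithm of its signal power, using the interference-plus-noise power at its own MS as the weight. We show that the equilibria of this rule give exactly the Pareto boundary (Theorem~\ref{thm:main}), generically without redundancy (Proposition~\ref{prop:homeo}). The rule converges from any starting point with no messages between BSs during the iteration (Theorem~\ref{thm:conv}). We then show that a local rule without receiver feedback needs $2K-2$ parameters (Theorem~\ref{thm:lower}). Last, we determine when the pairwise conditions of \cite{ZC} are sufficient (Theorem~\ref{thm:cycle} and Example~\ref{ex:cycle}).

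{\it Notation}: Vectors and matrices are in boldface. We write $(\cdot)^H$ for the conjugate transpose, $\|\cdot\|$ for the Euclidean norm, $\Id$ for the identity, and $|\bm D|$ for the determinant of a matrix $\bm D$. Inequalities and square roots of real vectors are component-wise. The functions $\log$ and $\ln$ have base $2$ and $e$.

\section{System Model}\label{sec:model}

There are $K\ge2$ cells. BS $k$ has $M_k\ge1$ antennas and power budget $P_k>0$, and MS $k$ receives
\begin{equation}
y_k=\h_{kk}^H\bm x_k+\sum_{j\ne k}\h_{jk}^H\bm x_j+z_k .
\end{equation}
Here $\h_{jk}\in\mathbb C^{M_j}$ is the channel from BS $j$ to MS $k$, we assume $\h_{kk}\ne\bm0$, and the noise $z_k$ has variance $\sigma_k^2>0$. The inputs and noises are independent and circularly symmetric Gaussian, and interference is treated as noise. The {\it local channels} of BS $k$ are the columns of $\HH_k=[\h_{k1},\dots,\h_{kK}]$.

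Beamforming entails no loss \cite{ZC,SCP}. Indeed, for an input covariance $\bm S$ with $\h_{kk}^H\bm S\h_{kk}>0$, the vector $\w_k=\bm S\h_{kk}/(\h_{kk}^H\bm S\h_{kk})^{1/2}$ delivers the same signal power and satisfies $\w_k\w_k^H\preceq\bm S$. As in \cite{WES}, we fix the phases and work on the compact convex set
\begin{equation}
\cW=\{\w=(\w_1,\dots,\w_K):\ \|\w_k\|^2\le P_k,\ \h_{kk}^H\w_k\in[0,\infty)\ \ \forall k\}.
\end{equation}
For $\w\in\cW$, define
\begin{equation}
a_k=\h_{kk}^H\w_k,\qquad \uu_k=(\h_{jk}^H\w_j)_{j\ne k},\qquad I_k=\sigma_k^2+\|\uu_k\|^2,\qquad G_{kj}=|\h_{kj}^H\w_k|^2 .
\end{equation}
Both $a_k$ and $\uu_k$ are linear in $\w$. MS $k$ has signal-to-interference-plus-noise ratio (SINR) $\gamma_k=a_k^2/I_k$ and rate $R_k=\log(1+\gamma_k)$. We also set
\begin{equation}\label{eq:kappa}
\eta=\max_k\max_{\w\in\cW}\frac{\|\uu_k(\w)\|^2}{\sigma_k^2},\qquad \kappa=\sqrt{\frac{\eta}{1+\eta}}<1 .
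\end{equation}

\begin{definition}
The rate region consists of the non-negative tuples that are at most $(R_k(\w))_k$ for some $\w\in\cW$. A tuple in the region is {\it Pareto optimal} if no other tuple in the region is at least as large in every component. These tuples form the {\it Pareto boundary}.
\end{definition}

We briefly recall the IT approach of \cite{ZC}. Given levels $\Gam=(\Gamma_{kj})_{k\ne j}\ge0$, let
\begin{equation}\label{eq:IT}
f_k=\max\{|\h_{kk}^H\w_k|^2:\ \|\w_k\|^2\le P_k,\ |\h_{kj}^H\w_k|^2\le\Gamma_{kj}\ \ \forall j\ne k\},
\end{equation}
and put $L_k=\sigma_k^2+\sum_{j\ne k}\Gamma_{jk}$ and $C_k=\log(1+f_k/L_k)$. The tuple $(C_k)_k$ is achievable, and every Pareto-optimal tuple has this form \cite[Prop.~3.2]{ZC}. The function $f_k$ is non-decreasing in $(\Gamma_{kj})_{j\ne k}$. It is also concave, since the covariance form of (\ref{eq:IT}) is a semidefinite program.

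\section{Characterizing Pareto Boundary for MISO-IC via Interference Prices}\label{sec:prices}

Only the ratios of the prices will matter. To reach the edges of the Pareto boundary, we allow these ratios to be infinite, in the manner of conditional probability systems \cite{Myerson}.

\begin{definition}
A {\it price system} $\theta$ is an ordered partition of the users into non-empty classes $T_1,\dots,T_m$, with $T_1$ the highest, together with prices $q_k>0$ given up to a common factor in each class. The set of price systems is $\Theta$. We put $\rho_{kj}=q_j/q_k$ if $j$ and $k$ share a class, $\rho_{kj}=\infty$ if $j$ is in a higher class than $k$, and $\rho_{kj}=0$ if $j$ is in a lower class. These coordinates in $[0,\infty]$ define the topology of $\Theta$.
\end{definition}

The case to keep in mind is $m=1$, where $\theta$ is a point in the interior of the $(K-1)$-dimensional simplex.

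\begin{definition}\label{def:eq}
Fix $\theta$ and a vector $\J>0$ of presumed interference-plus-noise powers. Put $\cF_0=\cW$. For $r=1,\dots,m$, let $N_r$ be the set of $k\in T_r$ for which $a_k$ is not identically zero on $\cF_{r-1}$. Let $\cF_r$ be the set of minimizers over $\cF_{r-1}$ of
\begin{equation}\label{eq:Phi}
\Phi_r(\w)=\sum_{k\in N_r}q_k\big(I_k(\w)-2J_k\ln a_k(\w)\big).
\end{equation}
Users in some $N_r$ are {\it active}, and the rest are {\it silent}. The elements of $\cF_m$ are the {\it responses} to $\J$. An {\it equilibrium} of $\theta$ is a point $\w$ that is a response to $(I_k(\w))_k$.
\end{definition}

Although this definition is written for the whole network, it splits into one problem per BS. For $k\in T_r$, let $\Pj_k$ be the orthogonal projector whose kernel is spanned by the $\h_{kj}$ with $j\in N_1\cup\dots\cup N_{r-1}$. Set
\[
\g_k=\Pj_k\h_{kk},\qquad \B_k=\sum_{j\in N_r\setminus\{k\}}q_j\Pj_k\h_{kj}\h_{kj}^H\Pj_k .
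\]

\begin{proposition}\label{prop:local}
User $k$ is silent if and only if $\g_k=\bm0$. In that case BS $k$ causes no interference to active users and may switch off. Otherwise, the response of BS $k$ solves
\begin{align}\label{eq:local}
\mathtt{Max.}\quad& q_kJ_k\ln|\h_{kk}^H\w_k|^2-\sum_{j\in N_r\setminus\{k\}}q_j|\h_{kj}^H\w_k|^2\nonumber\\
\mathtt{s.t.}\quad& \Pj_k\w_k=\w_k,\quad\|\w_k\|^2\le P_k .
\end{align}
One solution is
\begin{equation}\label{eq:closed}
\w_k=\sqrt{q_kJ_k}\;\frac{(\nu_k\Id+\B_k)^{-1}\g_k}{\big(\g_k^H(\nu_k\Id+\B_k)^{-1}\g_k\big)^{1/2}},
\end{equation}
where $\nu_k>0$ is the unique value giving $\|\w_k\|^2=P_k$. If no such value exists, take $\nu_k=0$ and use the pseudo-inverse. The phase-normalized solution is unique when $\nu_k>0$. When $\nu_k=0$, ties are broken by minimizing $\sum_{j\in N_s}q_jG_{kj}$ for $s=r+1,\dots,m$ in turn. If $\HH_k$ has full column rank, then $k$ is active and $\nu_k>0$.
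\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:local}.
\end{IEEEproof}

Thus a BS nulls its interference to active users of higher classes, and pays for its interference within its own class. For $m=1$, nobody is silent and $\Pj_k=\Id$. The equilibria are then the Nash equilibria of the game in which BS $k$ has payoff $q_kI_k\ln G_{kk}-\sum_{j\ne k}q_jG_{kj}$. We can now state the main result.

\begin{theorem}\label{thm:main}
The following hold for every $K$, all antenna numbers and all channels.
\begin{itemize}
\item[(a)] Every $\theta\in\Theta$ has an equilibrium. All its equilibria have the same rate-tuple $\bm R(\theta)$, and this tuple is Pareto optimal. Any $\w\in\cW$ that achieves $\bm R(\theta)$ is an equilibrium of $\theta$.
\item[(b)] Every Pareto-optimal rate-tuple equals $\bm R(\theta)$ for some $\theta\in\Theta$.
\item[(c)] The tuples $\bm R(\theta)$ with $m=1$ are dense in the Pareto boundary.
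\end{itemize}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

The next result shows that $\theta$ amounts to $K-1$ real numbers, including when $m>1$, and that in general none of them is redundant.

\begin{proposition}\label{prop:homeo}
\begin{itemize}
\item[(a)] The space $\Theta$ is compact. The map $\theta\mapsto\big(\sum_{j\ne k}(1+\rho_{kj})^{-1}\big)_{k=1}^{K-1}$ embeds it in $\mathbb R^{K-1}$.
\item[(b)] If every $\HH_k$ has full column rank, then each $\theta$ has exactly one equilibrium, which depends continuously on $\theta$.
\item[(c)] If $M_k\ge K$ for all $k$, then for Lebesgue-almost every channel realization, $\theta\mapsto\bm R(\theta)$ is a homeomorphism from $\Theta$ onto the Pareto boundary.
\end{itemize}
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:homeo}.
\end{IEEEproof}

In case (c) the boundary contains a homeomorphic copy of an open $(K-1)$-simplex. Hence no Lipschitz parameterization can use fewer than $K-1$ parameters. The map in (a) is the expected-score map of paired comparisons \cite{Zermelo}.

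\begin{remark}
The direction in (\ref{eq:closed}) is the familiar one from uplink--downlink duality \cite{YL,ZC,BBO}, with the $q_j$ acting as virtual uplink powers. What is new is that the prices alone determine the equilibrium rates. The power multipliers $\nu_k$, which are further parameters in \cite{BBO}, are found locally. For $M_k=1$ and $m=1$, the response is the power $\min\{P_k,\,q_kJ_k/\sum_{j\ne k}q_j|h_{kj}|^2\}$. This is the iteration of \cite{FM}, truncated at $P_k$, with SINR targets of the load-spillage form \cite{HRCW}. Our rule also differs from the pricing of \cite{HBH}, where the utilities are fixed and prices are exchanged in every round.
\end{remark}

\section{Decentralized Algorithm for Multi-Cell Cooperative Beamforming}\label{sec:alg}

Table~\ref{tab:alg} gives the algorithm suggested by Definition~\ref{def:eq}. It has no step size, and every iterate meets the power constraints. After the set-up, the only signaling is one real number per round from each MS to its own BS.

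\begin{table}[ht]
\centering
\begin{tabular}{|l|}
\hline
Announce $\theta$. If $m>1$, the BSs announce, class by class, whether they are silent.\\
Each BS $k$ chooses any $J_k(0)\ge\sigma_k^2$.\\
For $n=0,1,2,\dots$, in all cells simultaneously:\\
\quad BS $k$ transmits with its response $\w_k(n)$ to $J_k(n)$ (Proposition~\ref{prop:local}).\\
\quad MS $k$ measures $J_k(n+1)=I_k(\w(n))$ and reports it to BS $k$.\\
\hline
\end{tabular}
\caption{Beamforming with fixed interference prices.}\label{tab:alg}
\end{table}

\begin{theorem}\label{thm:conv}
For every $\theta$ and every initialization, the rates $R_k(\w(n))$ converge to $R_k(\theta)$. If $m=1$, then
\begin{equation}\label{eq:rate}
|R_k(\w(n))-R_k(\theta)|\le\frac{6\,\delta_0}{\sigma_k\sqrt{q_k}\,\ln2}\;\kappa^n,
\qquad \delta_0^2=\sum_jq_j\Big(\sqrt{J_j(0)}-\sqrt{J_j^*}\Big)^2,
\end{equation}
where $J_j^*$ is the equilibrium value of $I_j$.
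\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:conv}.
\end{IEEEproof}

Since $\kappa^n\le e^{-n/(2+2\eta)}$, the error bound shrinks by a constant factor every $O(1+\eta)$ rounds. The dependence on $\eta$ is real. For two scalar links with unit gains and noises, equal prices, budgets $P=\eta$ and $J_k(0)=1$, the transmit powers in round $n$ are $\min\{P,n+1\}$.

The proofs also cover more general systems.

\begin{corollary}\label{cor:general}
Replace the power constraints by any compact convex set of tuples $(\w_1,\dots,\w_K)$ that is invariant under separate phase rotations of the $\w_k$ and allows each MS a non-zero signal. Let $\cW$ be its phase-normalized part. Then Theorem~\ref{thm:main} and the bound (\ref{eq:rate}) remain valid.
\end{corollary}
\begin{IEEEproof}
Appendix~\ref{app:main} and the first paragraph of Appendix~\ref{app:conv} use only that $\cW$ is compact and convex, and that each $a_k$ is non-negative and not identically zero on $\cW$.
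\end{IEEEproof}

Reading $\h_{jk}$ as the channel from the antennas that carry message $j$ to MS $k$, the corollary covers per-antenna constraints, joint transmission, and several single-antenna MSs per cell. The last of these was raised as an open direction in \cite{ZC}. The number of parameters stays at $K-1$ however many power constraints there are. If each message and each constraint involves only one BS, then (\ref{eq:Phi}) still splits across the BSs.

It is natural to ask whether $K-1$ parameters would suffice without the measurement. An {\it open-loop rule with $d$ parameters} consists of a set $D\subseteq\mathbb R^d$ and maps $\pi\mapsto F_k(\pi;\HH_k)$ from $D$ to feasible beamformers of BS $k$. The budgets and noise powers are fixed and known to all. To exclude space-filling curves, we require that, for each fixed $\HH_k$, the set $D$ be a countable union of sets on which $F_k(\cdot\,;\HH_k)$ is Lipschitz. The rule is {\it complete} on a set of channel realizations if, for each of them, every Pareto-optimal tuple is achieved by $(F_k(\pi;\HH_k))_k$ for some $\pi$. The choice of $\pi$ may depend arbitrarily on all the channels. This model is a real-parameter analogue of coordination complexity \cite{CLRRW}.

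\begin{theorem}\label{thm:lower}
Let $K\ge3$ and $M_k\ge K$ for all $k$. An open-loop rule that is complete on some non-empty open set of channel realizations has $d\ge2K-2$. There is a rule with $d=2K-2$ that is complete on all realizations for which every $\HH_k$ has full column rank.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:lower}.
\end{IEEEproof}

The upper bound is essentially that of \cite{BBO}, and the lower bound is the new part. Together with Theorem~\ref{thm:main}, it shows that local feedback exactly halves the number of parameters.

\section{Sufficiency of Pairwise Conditions on Interference Temperature}\label{sec:IT}

Zhang and Cui \cite[Prop.~4.1]{ZC} showed that Pareto optimality of $(C_k)_k$ requires
\begin{equation}\label{eq:det}
|\bm D_{ij}|=\frac{\partial C_i}{\partial\Gamma_{ij}}\frac{\partial C_j}{\partial\Gamma_{ji}}-\frac{\partial C_i}{\partial\Gamma_{ji}}\frac{\partial C_j}{\partial\Gamma_{ij}}=0\qquad\forall i\ne j .
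\end{equation}
Their algorithm stops when (\ref{eq:det}) holds, and they asked whether this condition is sufficient. When the derivatives exist and all $f_k>0$, define
\begin{equation}
\tau_{kj}=-\frac{\partial C_k/\partial\Gamma_{kj}}{\partial C_k/\partial\Gamma_{jk}}=\frac{L_k}{f_k}\,\frac{\partial f_k}{\partial\Gamma_{kj}}\ge0 .
\end{equation}
Then $|\bm D_{ij}|=0$ is equivalent to $\tau_{ij}\tau_{ji}=1$.

\begin{theorem}\label{thm:cycle}
Let $\Gam>0$, and suppose that every $f_k$ is differentiable at $\Gam$. The following are equivalent.
\begin{itemize}
\item[(i)] The tuple $(C_k)_k$ is Pareto optimal.
\item[(ii)] There are prices $q_k>0$ with $\tau_{kj}=q_j/q_k$ for all $k\ne j$.
\item[(iii)] Condition (\ref{eq:det}) holds, and $\tau_{ij}\tau_{jl}\tau_{li}=1$ for all distinct $i,j,l$.
\end{itemize}
For $K=2$, condition (\ref{eq:det}) implies (i) at every $\Gam\ge0$, with any supergradients of the $f_k$ in place of their derivatives.
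\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:cycle}.
\end{IEEEproof}

For two users, a tangency condition of this kind already underlies \cite{MJ12,LKL}. The equivalence of (ii) and (iii) is Kolmogorov's cycle criterion \cite{Kelly}. For more than two users, omitting the triple conditions can cost every user almost all of its rate.

\begin{example}\label{ex:cycle}
Let $K\ge3$ and $t>2$. Take $M_k=K-1$, $\sigma_k=1$ and $P_k=t+K$, and read user indices modulo $K$. For $d=1,\dots,K-1$, let $\h_{k,k+d}$ be the $d$th unit vector $\bm e_d$. Put $b_1=t$ and $b_{K-1}=1/t$, and put $b_d=1$ otherwise. Put $x_{K-1}=\sqrt{t(t-2)/(t-1)}$, and put $x_d=1$ otherwise. Choose
\[
\h_{kk}=t^{-1}\sum_db_dx_d\bm e_d,\qquad\Gamma_{k,k+d}=x_d^2 .
\]
All the $L_k$ equal $L=1+\sum_dx_d^2<t+K-1$. Moreover, $\sum_d(b_d-1)x_d^2=(t-1)-(t-2)=1$, so $\sum_db_dx_d^2=L$.

The power constraint is slack near $\Gam$. Hence $f_k=t^{-2}\big(\sum_db_dx_d\sqrt{\Gamma_{k,k+d}}\big)^2$ there, which gives $f_k=L^2/t^2$ and $\tau_{k,k+d}=b_d$ at $\Gam$. Since $b_db_{K-d}=1$, condition (\ref{eq:det}) holds for every pair. Yet
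\[
C_k<\log\Big(1+\frac{t+K-1}{t^2}\Big)\longrightarrow0\qquad(t\to\infty),
\]
whereas $\w_k=\bm e_1$ gives every user the rate $\log(3/2)$.

Large pairwise steps do not help either. Suppose that only $\Gamma_{ij}$ and $\Gamma_{ji}$ change, by $\Delta_{ij}$ and $\Delta_{ji}$. By concavity, $C_i$ and $C_j$ can both be non-decreasing only if $\tau_{ij}\Delta_{ij}\ge\Delta_{ji}$ and $\tau_{ji}\Delta_{ji}\ge\Delta_{ij}$. A strict gain would make one of these inequalities strict, contradicting $\tau_{ij}\tau_{ji}=1$.
\end{example}

\section{Concluding Remarks}

Relative interference prices describe the Pareto boundary of the MISO-IC exactly, with the smallest possible number of parameters. The point selected by the prices is reached by a local iteration rather than by a closed formula. Theorem~\ref{thm:lower} shows that, for $K\ge3$ and $M_k\ge K$, no local open-loop formula can achieve the same count.

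Several questions remain. We have not determined the open-loop count when some $M_k<K$. We do not know whether another rule with the same feedback can converge at a speed independent of $\eta$. Our arguments also do not cover multi-antenna receivers, where the SINR constraints are no longer second-order cone constraints.

\appendices

\section{Proof of Proposition \ref{prop:local}}\label{app:local}

The set $\cW$ is a product over the BSs. Up to a constant, $\Phi_s$ is the sum over $k$ of $\sum_{j\in N_s\setminus\{k\}}q_jG_{kj}$, with the extra term $-2q_kJ_k\ln a_k$ when $k\in N_s$. Hence every $\cF_s$ is a product, and each factor is found separately.

Let $k\in T_r$. For $s<r$, the term of BS $k$ has minimum zero, attained exactly when it nulls its interference to $N_s$. The $k$th factor of $\cF_{r-1}$ is therefore cut out by $\Pj_k\w_k=\w_k$. This gives the criterion for silence, Problem (\ref{eq:local}) and the tie-breaking rule. For a silent BS, the minimum remains zero at every later step.

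Replacing $|\h_{kk}^H\w_k|$ by $\mathrm{Re}\,\h_{kk}^H\w_k$ makes (\ref{eq:local}) a convex problem without changing its value. Its optimality conditions are
\begin{equation}\label{eq:kkt}
(\nu_k\Id+\B_k)\w_k=\frac{q_kJ_k}{a_k}\,\g_k,\qquad\nu_k\ge0,\qquad\nu_k(P_k-\|\w_k\|^2)=0,
\end{equation}
together with feasibility. The vector (\ref{eq:closed}) satisfies the first equation.

Put $\mu_i(\nu)=\g_k^H(\nu\Id+\B_k)^{-i}\g_k$. The power of (\ref{eq:closed}) is $q_kJ_k\mu_2/\mu_1$. The derivative of $\mu_2/\mu_1$ is $(\mu_2^2-2\mu_1\mu_3)/\mu_1^2$, which is negative by the Cauchy--Schwarz inequality. The power tends to zero as $\nu\to\infty$. As $\nu\downarrow0$, it tends to infinity if $\g_k$ is outside the range of $\B_k$, as is the case when $\HH_k$ has full column rank. Otherwise it tends to the power of the pseudo-inverse solution. Thus $\nu_k$ is as stated. For $\nu_k>0$ the Lagrangian is strictly concave, which gives uniqueness. \hfill$\blacksquare$

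We record two consequences for later use. Multiplying (\ref{eq:kkt}) by $\w_k^H$ gives
\begin{equation}\label{eq:budget}
\nu_kP_k+\sum_{j\in N_r\setminus\{k\}}q_jG_{kj}=q_kJ_k .
\end{equation}
If $\HH_k$ has full column rank, let $\tilde\h_{kj}$ be the columns of $\HH_k(\HH_k^H\HH_k)^{-1}$. For $j\in N_r$ we have $\Pj_k\tilde\h_{kj}=\tilde\h_{kj}$. Multiplying (\ref{eq:kkt}) by $\tilde\h_{kj}^H$ therefore gives
\begin{equation}\label{eq:recover}
\nu_k\tilde\h_{kk}^H\w_k=\frac{q_kJ_k}{a_k},\qquad
\nu_k\tilde\h_{kj}^H\w_k=-q_j\h_{kj}^H\w_k\quad(j\in N_r\setminus\{k\}).
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

We first treat a single class. Let $\cF\subseteq\cW$ be non-empty, compact and convex. Let $N$ be a set of users, none of whose $a_k$ vanishes identically on $\cF$. Given $q_k>0$ and $J_k>0$ for $k\in N$, consider the minimization over $\cF$ of
\[
\Phi=\sum_{k\in N}q_k(I_k-2J_k\ln a_k).
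\]
By averaging, some point of $\cF$ has $a_k>0$ for all $k\in N$, so the minimum is finite and attained. As $\Phi$ is strictly convex in $(a_k,\uu_k)_{k\in N}$, the minimizers are exactly the points of $\cF$ at which this tuple takes one particular value. Let $\w(\J)$ denote any minimizer. A point $\w\in\cF$ with $a_k(\w)>0$ for all $k\in N$ is a minimizer if and only if
\begin{equation}\label{eq:VI}
\sum_{k\in N}q_k\Big[\mathrm{Re}\,\uu_k(\w)^H\big(\uu_k(\vv)-\uu_k(\w)\big)-J_k\Big(\frac{a_k(\vv)}{a_k(\w)}-1\Big)\Big]\ge0\qquad\forall\vv\in\cF .
\end{equation}
Write $\|\bm x\|_q^2=\sum_{k\in N}q_kx_k^2$.

\begin{lemma}\label{lem:key}
\begin{itemize}
\item[(i)] Let unprimed and primed quantities refer to $\w(\J)$ and $\w(\J')$, and put $\zeta_k=\ln(a_k'/\sqrt{J_k'})-\ln(a_k/\sqrt{J_k})$. Then
\begin{equation}\label{eq:lip}
\sum_{k\in N}q_k\Big(\|\uu_k-\uu_k'\|^2+\sqrt{J_kJ_k'}\,\zeta_k^2\Big)\le\big\|\sqrt{\J}-\sqrt{\J'}\big\|_q^2 .
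\end{equation}
\item[(ii)] The map $\sqrt{\J}\mapsto\big(\sqrt{I_k(\w(\J))}\big)_{k\in N}$ is $\kappa$-Lipschitz in $\|\cdot\|_q$. It has a unique fixed point $\sqrt{\J^*}$.
\item[(iii)] Let $\w^*=\w(\J^*)$. If $\vv\in\cF$ satisfies $\gamma_k(\vv)\ge\gamma_k(\w^*)$ for all $k\in N$, then $\vv$ and $\w^*$ have the same $(a_k,\uu_k)_{k\in N}$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
(i) Apply (\ref{eq:VI}) at each minimizer, with the other one as $\vv$, and add. This gives
\[
\sum_{k\in N}q_k\|\uu_k-\uu_k'\|^2\le\sum_{k\in N}q_k\Big(J_k+J_k'-J_k\frac{a_k'}{a_k}-J_k'\frac{a_k}{a_k'}\Big).
\]
Now use
\[
J_k\frac{a_k'}{a_k}+J_k'\frac{a_k}{a_k'}=2\sqrt{J_kJ_k'}\cosh\zeta_k\ge\sqrt{J_kJ_k'}\,(2+\zeta_k^2).
\]

(ii) On $[0,\sigma_k\sqrt\eta]$, the function $x\mapsto\sqrt{\sigma_k^2+x^2}$ has derivative at most $\kappa$. Hence $|\sqrt{I_k}-\sqrt{I_k'}|\le\kappa\|\uu_k-\uu_k'\|$, and (\ref{eq:lip}) gives the Lipschitz bound. The map takes values in the closed set $\prod_{k\in N}[\sigma_k,\infty)$, so Banach's fixed-point theorem applies.

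(iii) Let stars denote values at $\w^*$, and let unstarred quantities refer to $\vv$. Since $J_k^*=I_k^*=\sigma_k^2+\|\uu_k^*\|^2$, inequality (\ref{eq:VI}) becomes
\[
\sum_{k\in N}q_k\Big[\sigma_k^2+\mathrm{Re}\,(\uu_k^*)^H\uu_k-I_k^*\frac{a_k}{a_k^*}\Big]\ge0 .
\]
By the Cauchy--Schwarz inequality and the hypothesis $\gamma_k\ge\gamma_k^*$,
\[
\sigma_k^2+\mathrm{Re}\,(\uu_k^*)^H\uu_k\le\sqrt{I_k^*I_k}\le I_k^*\frac{a_k}{a_k^*}.
\]
So every bracket is zero, and both inequalities are equalities. The first makes $(\sigma_k,\uu_k)$ a multiple of $(\sigma_k,\uu_k^*)$, whence $\uu_k=\uu_k^*$. The second then gives $a_k=a_k^*$.
\end{IEEEproof}

{\it Part (a).} The set $\cF_r$ depends only on the $J_k$ with $k\in N_1\cup\dots\cup N_r$. Apply Lemma~\ref{lem:key}(ii) to $(\cF_0,N_1)$. This determines $J_k^*$ on $N_1$, and hence $\cF_1$ and $N_2$. Continue in the same way up to $\cF_m$. Every point of the resulting set $\cF_m$ is an equilibrium. Conversely, by induction on $r$ and uniqueness of the fixed point, every equilibrium lies in this set. On $\cF_m$, the pair $(a_k,\uu_k)$ is constant for active users and $a_k=0$ for silent users. Hence $\bm R(\theta)$ is well defined.

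Suppose that the rates of $\vv\in\cW$ are at least $\bm R(\theta)$. If $\vv\in\cF_{r-1}$, then Lemma~\ref{lem:key}(iii) gives $\vv\in\cF_r$. By induction $\vv\in\cF_m$. Thus $\vv$ is an equilibrium and its rates equal $\bm R(\theta)$, which also proves Pareto optimality.

{\it Part (b).} Let $\w^*\in\cW$ achieve a Pareto-optimal tuple, and take $J_k=I_k^*$. Suppose that $T_1,\dots,T_{r-1}$ and their prices have been chosen so that their members have positive rates and $\w^*\in\cF_{r-1}$. These members then have constant rates on $\cF_{r-1}$. Let $U$ be the set of remaining users with $a_k^*>0$.

Assume $U\ne\emptyset$, and define for $k\in U$
\[
\psi_k(\vv)=I_k^*\frac{a_k(\vv)}{a_k^*}-\sqrt{I_k^*I_k(\vv)} .
\]
This function is concave and vanishes at $\w^*$. It is positive exactly when $\gamma_k(\vv)>\gamma_k^*$. By Pareto optimality, the $\psi_k$ are not all positive at any one point of $\cF_{r-1}$. The convex set
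\[
\{\bm z\in\mathbb R^U:\ \bm z\le(\psi_k(\vv))_{k\in U}\text{ for some }\vv\in\cF_{r-1}\}
\]
can therefore be separated from the open positive orthant. This yields $q_k\ge0$, not all zero, with $\sum_{k\in U}q_k\psi_k\le0$ on $\cF_{r-1}$.

Let $T_r=\{k\in U:q_k>0\}$, with these prices. The point $\w^*$ maximizes $\sum_{k\in T_r}q_k\psi_k$ over $\cF_{r-1}$. The first-order condition for this maximum is exactly (\ref{eq:VI}) with $N=T_r$. Hence $\w^*\in\cF_r$, and the construction continues.

After at most $K$ steps, $U$ is empty. Any users still unassigned have rate zero at $\w^*$. By Pareto optimality, their $a_k$ vanish on the current set. Place them in a last class, with arbitrary prices, where they are all silent. Then $\w^*$ is an equilibrium.

{\it Part (c).} Let $\w^*$ be as in (b), and choose $\bar\w\in\cW$ with all $a_k>0$. Put $t_{k,n}=\gamma_k\big((1-\frac1n)\w^*+\frac1n\bar\w\big)$. Then $t_{k,n}>0$ and $t_{k,n}\to\gamma_k^*$.

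Let $\w^n$ minimize $\sum_k(t_{k,n}/\gamma_k(\w))^n$ over $\cW$. The minimum is at most $K$, so $\gamma_k(\w^n)\ge K^{-1/n}t_{k,n}>0$. The first-order condition at $\w^n$ is (\ref{eq:VI}) with $\cF=\cW$ and
\[
J_k=I_k(\w^n),\qquad q_k=\frac{(t_{k,n}/\gamma_k(\w^n))^n}{I_k(\w^n)}>0 .
\]
Thus $\w^n$ is an equilibrium of a price system with one class. Every limit point of the sequence $\w^n$ has SINRs at least $\gamma_k^*$, and hence equal to $\gamma_k^*$ by Pareto optimality. \hfill$\blacksquare$

\section{Proof of Proposition \ref{prop:homeo}}\label{app:homeo}

{\it Part (a).} The array of a price system satisfies $\rho_{jk}=1/\rho_{kj}$. It also satisfies $\rho_{ij}\rho_{jl}=\rho_{il}$ for distinct $i,j,l$, unless the two factors are $0$ and $\infty$. Conversely, under these conditions the relation $\rho_{kj}<\infty$ defines a total preorder, with consistent ratios within its classes, so the array comes from a price system. The conditions are closed, and hence $\Theta$ is compact.

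Put $p_{kj}=(1+\rho_{kj})^{-1}$, so that $p_{kj}+p_{jk}=1$. The $K$ sums $\sum_{j\ne k}p_{kj}$ have a fixed total, so the first $K-1$ determine the last. Along any directed cycle, $\prod p_{kj}=\prod p_{jk}$. Within a class this follows by canceling prices, and both sides are zero if the cycle meets two classes.

Suppose that $p\ne p'$ have the same sums. Then $p-p'$ is a non-zero circulation, so $p_{kj}>p_{kj}'$ along some directed cycle. On this cycle,
\[
\prod p_{kj}>\prod p'_{kj}=\prod p'_{jk}>\prod p_{jk}=\prod p_{kj},
\]
a contradiction. The map is thus a continuous injection of a compact space, and hence an embedding.

{\it Part (b).} Nobody is silent, and the response is unique by Proposition~\ref{prop:local}. By Appendix~\ref{app:main}, the equilibrium is then unique too. The response of BS $k$ minimizes
\[
c(\w_k;\rho,J_k)=\sum_{j\ne k}\rho_{kj}G_{kj}-2J_k\ln a_k,
\]
with the convention $\infty\cdot0=0$. This function is jointly lower semicontinuous. For fixed $\w_k$, it is continuous in $(\rho,J_k)$ at every point where it is finite.

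Let $\theta^n\to\theta$, and let their equilibria $\w^n$ converge to $\bar\w$ along a subsequence. Let $\vv$ be the response to $(I_k(\bar\w))_k$ under $\theta$. Then
\[
c(\bar\w_k;\rho,I_k(\bar\w))\le\liminf_n c(\w_k^n;\rho^n,I_k(\w^n))\le\lim_n c(\vv_k;\rho^n,I_k(\w^n))=c(\vv_k;\rho,I_k(\bar\w)).
\]
Hence $\bar\w=\vv$, so $\bar\w$ is the equilibrium of $\theta$. This proves continuity.

{\it Part (c).} Almost every realization has all $\HH_k$ of full column rank. By (a), (b) and Theorem~\ref{thm:main}, it remains to prove injectivity.

Fix disjoint sets of users $U$ and $A\ne\emptyset$, and a user $j\notin U\cup A$. For $k\in A$, let $\Pj_k$ have kernel spanned by the $\h_{ki}$ with $i\in U$. For $\bm t=(q_i,\nu_i)_{i\in A}>0$ with $\sum_{i\in A}q_i=1$, put
\[
\vv_k(\bm t)=\Big(\nu_k\Id+\sum_{i\in A\setminus\{k\}}q_i\Pj_k\h_{ki}\h_{ki}^H\Pj_k\Big)^{-1}\Pj_k\h_{kk}\ne\bm0 .
\]
These vectors do not depend on $(\h_{kj})_{k\in A}$. With the other channels fixed, consider the pairs $(\bm t,(\h_{kj})_{k\in A})$ such that $\h_{kj}^H\vv_k(\bm t)=0$ for all $k\in A$. They form a smooth manifold of real dimension
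\[
(2|A|-1)+\sum_{k\in A}(2M_k-2)=\sum_{k\in A}2M_k-1 .
\]
Its projection to the space of $(\h_{kj})_{k\in A}$ is a null set. The set of realizations admitting such a $\bm t$ is $\sigma$-compact, and so it is null by Fubini's theorem. Discard these sets for all $(U,A,j)$.

For the equilibrium $\w$ of a price system $\theta$, draw an arc $k\to j$ whenever $G_{kj}>0$. No arc leads to a higher class. Suppose that $\emptyset\ne A\subseteq T_r$ sends no arc to $T_r\setminus A$, and take $U=T_1\cup\dots\cup T_{r-1}$. By (\ref{eq:kkt}), there is a single $\bm t$ such that $\w_k$ is a non-zero multiple of $\vv_k(\bm t)$ for every $k\in A$. Therefore every $j\notin U\cup A$ receives an arc from $A$. This forces $A=T_r$, so each class is strongly connected. Taking $A=T_r$ also shows that $T_r$ sends an arc to every lower class.

The classes are thus the strongly connected components of the graph, and the graph determines their order. For each arc $k\to j$ within a class, (\ref{eq:recover}) with $J_k=I_k(\w)$ determines $q_j/q_k$ from $\w$. Hence $\w$ determines $\theta$. Finally, $\bm R(\theta)$ determines $\w$ by Theorem~\ref{thm:main}(a) and part (b). \hfill$\blacksquare$

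\section{Proof of Theorem \ref{thm:conv}}\label{app:conv}

Let $m=1$ and $\delta_n=\|\sqrt{\J(n)}-\sqrt{\J^*}\|_q$. Lemma~\ref{lem:key}(ii) gives $\delta_n\le\kappa^n\delta_0$. Since $J_k(n)$ and $J_k^*$ are at least $\sigma_k^2$, inequality (\ref{eq:lip}) gives
\[
\Big|\ln\frac{a_k(\w(n))}{\sqrt{J_k(n)}}-\ln\sqrt{\gamma_k^*}\Big|\le\frac{\delta_n}{\sigma_k\sqrt{q_k}} .
\]
We also have
\[
\big|\ln\sqrt{J_k(n+1)}-\ln\sqrt{J_k(n)}\big|\le\frac{\delta_n+\delta_{n+1}}{\sigma_k\sqrt{q_k}} .
\]
As $\gamma_k(\w(n))=a_k(\w(n))^2/J_k(n+1)$, it follows that $|\ln\gamma_k(\w(n))-\ln\gamma_k^*|\le6\kappa^n\delta_0/(\sigma_k\sqrt{q_k})$. The derivative of $\log(1+\gamma)$ with respect to $\ln\gamma$ is at most $1/\ln2$, which proves (\ref{eq:rate}).

For general $m$, we first show that the amplitudes delivered by BS $k\in N_r$ to the active users are continuous functions of $J_k$. Let $V_s$ be the span of the $\h_{kj}$ with $j\in N_1\cup\dots\cup N_s$. By (\ref{eq:lip}), the projection of the response onto $V_r$ is continuous in $J_k$.

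Let $s>r$, and let $\bm p$ be the projection of the response onto $V_{s-1}$. The component in $V_s\cap V_{s-1}^\perp$ minimizes $\sum_{j\in N_s}q_jG_{kj}$ over the ball of radius $(P_k-\|\bm p\|^2)^{1/2}$ in that subspace. The objective is strictly convex there and depends continuously on $\bm p$. By Berge's maximum theorem, its unique minimizer is continuous in $\bm p$. Induction on $s$ proves the claim.

Now suppose that $J_k(n)\to J_k^*$ for all active users in classes above $T_r$. Let $\tilde\w(n)$ agree with $\w(n)$ on $N_r$, and with a fixed equilibrium elsewhere. By the product structure, $\tilde\w(n)$ minimizes $\Phi_r$, with weights $\J(n)$, over the equilibrium set $\cF_{r-1}$.

Silent BSs and BSs of lower classes cause no interference to $N_r$, and the interference from higher classes converges. Hence $I_j(\w(n))-I_j(\tilde\w(n))\to0$ for $j\in N_r$. With $\delta_n$ now defined on $N_r$, Lemma~\ref{lem:key}(ii) gives $\delta_{n+1}\le\kappa\delta_n+o(1)$, so $\delta_n\to0$. By induction, $J_k(n)\to J_k^*$ for all active $k$, and the rates converge by continuity. \hfill$\blacksquare$

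\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}

{\it Upper bound.} Announce $\theta$ and the multipliers $\nu_k>0$. Let BS $k$ use the direction (\ref{eq:closed}) at full power. For a fixed partition with $m$ classes, this takes $2K-m$ real parameters, since one scale factor per class is irrelevant. For $m=1$, summing (\ref{eq:budget}) at an equilibrium gives $\sum_k\nu_kP_k=\sum_kq_k\sigma_k^2$, which removes one more. The finitely many parameter sets can be placed disjointly in $\mathbb R^{2K-2}$, and the rule is smooth on each of them. It is complete by Theorem~\ref{thm:main}(b).

{\it Lower bound.} We use price systems with one class, normalized by $q_1=1$. The following observation lets us construct channels with a prescribed equilibrium. Suppose that prices, cross channels and full-power vectors $\w_k$ are given, and that
\begin{equation}\label{eq:inverse}
\nu_k=\frac{1}{P_k}\Big(q_kI_k-\sum_{j\ne k}q_jG_{kj}\Big)>0,\qquad\h_{kk}=c_k(\nu_k\Id+\B_k)\w_k,\qquad c_k>0,
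\end{equation}
for all $k$. Then $a_k=c_kq_kI_k$, so (\ref{eq:kkt}) holds with $J_k=I_k$, and $\w$ is an equilibrium. Conversely, under full column rank, every equilibrium with one class satisfies (\ref{eq:inverse}).

Let the rule be complete on a non-empty open set $\mathcal H$. We may shrink $\mathcal H$ so that all $\HH_k$ have full column rank on it. Take a realization in $\mathcal H$ and its equilibrium $\w^0$ for equal prices. Keeping $\w^0$ and the $c_k$ fixed, perturb the cross channels slightly so that all $G_{kj}>0$, and redefine $\nu_k$ and $\h_{kk}$ by (\ref{eq:inverse}). This gives a realization $\HH^0\in\mathcal H$ whose equilibrium $\w^0$ has all $G_{kj}>0$.

From now on, $\HH_2,\dots,\HH_K$ are fixed at their values in $\HH^0$. Let
\[
\bm t=(q_2,\dots,q_K,\nu_2,\dots,\nu_K)\in\mathbb R^{2K-2}
\]
vary near its value $\bm t^0$ at this equilibrium. For $k\ge2$, let $\w_k(\bm t)$ be the full-power positive multiple of $(\nu_k\Id+\B_k)^{-1}\h_{kk}$. Using the gains of these vectors, put
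\[
\phi_k(\bm t)=\frac1{q_k}\Big(\nu_kP_k+\sum_{j\ne k}q_jG_{kj}\Big)-\sigma_k^2-\sum_{l\notin\{1,k\}}G_{lk}.
\]
By (\ref{eq:budget}), $\phi_k(\bm t^0)$ is the interference from BS $1$ to MS $k$ at $\w^0$, which is positive. Set
\[
\w_1(\bm t)=\w_1^0,\qquad\h_{1k}(\bm t)=\sqrt{\phi_k(\bm t)/\phi_k(\bm t^0)}\;\h_{1k}^0\quad(k\ge2).
\]
Then $G_{1k}=\phi_k(\bm t)$, so (\ref{eq:inverse}) holds for every $k\ge2$. Define $\nu_1$ and $\h_{11}(\bm t)$ by (\ref{eq:inverse}), with $c_1$ unchanged.

By continuity, for all $\bm t$ in an open neighborhood $O$ of $\bm t^0$, the new realization lies in $\mathcal H$, we have $\nu_1>0$, and all $G_{kj}>0$. Thus $\w(\bm t)$ is an equilibrium. Its rates are Pareto optimal, and only $\w(\bm t)$ achieves them, up to phases, by Theorem~\ref{thm:main}(a) and Proposition~\ref{prop:homeo}(b). Completeness gives a $\pi\in D$ such that $F_k(\pi;\HH_k)$ equals $\w_k(\bm t)$ up to a phase for each $k\ge2$.

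By (\ref{eq:recover}),
\[
\frac{q_j}{\nu_k}=-\,\mathrm{Re}\,\frac{\tilde\h_{kj}^H\w_k}{\h_{kj}^H\w_k}\qquad(k\ge2,\ j\ne k).
\]
The right side does not depend on the phase of $\w_k$, and it involves only the fixed channels. Taking $j=1$ recovers each $\nu_k$ with $k\ge2$. For $j\ge2$, taking any $k\notin\{1,j\}$ then recovers $q_j$. Such a $k$ exists because $K\ge3$.

Hence there is one smooth map $\Lambda$, defined on an open set, such that every $\bm t\in O$ equals $\Lambda\big(F_2(\pi;\HH_2),\dots,F_K(\pi;\HH_K)\big)$ for some $\pi$. So $O$ is covered by countably many Lipschitz images of subsets of $\mathbb R^d$. Lipschitz maps do not increase Hausdorff dimension, and therefore $d\ge2K-2$. \hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:cycle}}\label{app:cycle}

Since $\Gam>0$, every $f_k$ is positive. Clearly (ii) implies (iii). Given (iii), the prices $q_1=1$ and $q_j=\tau_{1j}$ satisfy (ii).

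{\it (ii) implies (i).} Take any $\vv\in\cW$. Concavity of $f_k$ gives
\[
G_{kk}(\vv)\le f_k+\sum_{j\ne k}\frac{\partial f_k}{\partial\Gamma_{kj}}\big(G_{kj}(\vv)-\Gamma_{kj}\big).
\]
Multiply by $q_kL_k/f_k$, use (ii), and sum over $k$. The result rearranges to
\[
\sum_kq_kI_k(\vv)\Big(\frac{\gamma_k(\vv)}{f_k/L_k}-1\Big)\le0 .
\]
So $\vv$ cannot improve one of the SINRs $f_k/L_k$ without lowering another.

{\it (i) implies (ii).} Let $\w\in\cW$ consist of maximizers in (\ref{eq:IT}). Then $I_k(\w)\le L_k$. Pareto optimality forces equality, so $G_{kj}(\w)=\Gamma_{kj}>0$ for all $k\ne j$. By Theorem~\ref{thm:main}, $\w$ is an equilibrium of some $\theta$. All users are active and no interference is nulled, so $\theta$ has one class.

Thus $\w_k$ solves (\ref{eq:local}) with $J_k=L_k$. Compare it with the maximizer in (\ref{eq:IT}) at any other levels $\Gam'>0$. This shows that $\Gam$ maximizes
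\[
q_kL_k\ln f_k(\Gam')-\sum_{j\ne k}q_j\Gamma'_{kj},
\]
with $L_k$ held fixed. Setting the gradient to zero gives $\tau_{kj}=q_j/q_k$.

{\it The case $K=2$.} Let $s_1,s_2\ge0$ be supergradients of $f_1$ and $f_2$. Condition (\ref{eq:det}) reads $s_1s_2=f_1f_2/(L_1L_2)$. If $f_1f_2>0$, the proof that (ii) implies (i) applies unchanged.

Otherwise, say $f_1=0$. Then $\Gamma_{12}=0$ and $\h_{11}$ is a multiple of $\h_{12}$. Hence $s_1>0$, and so $s_2=0$. By concavity, $f_2$ is at its maximum, and MS $2$ has its single-user rate. Any positive rate for MS $1$ would cause interference at MS $2$ and lower that rate. The pair is therefore Pareto optimal. \hfill$\blacksquare$

\end{document}
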